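\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ctx}{\mathrm{Ctx}}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\newcommand{\g}[1]{\mathbf{#1}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\apd}{\mathsf{apd}}
\DeclareMathOperator{\Tm}{Tm}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
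\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\isContr}{isContr}
\DeclareMathOperator{\isProp}{isProp}
\DeclareMathOperator{\isEquiv}{isEquiv}
\DeclareMathOperator*{\colim}{colim}

\title{The rule of countable choice in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that homotopy type theory is closed under the rule of
countable choice: if $\prod_{n:\N}\trunc{A(n)}$ has a closed term,
then so does $\prod_{n:\N}A(n)$. The types $A(n)$ need not be
truncated, propositional resizing may be assumed, and $\N$ may be
replaced by Baire space. The proof glues the syntax along an internal
substitute for the global section functor, assembled from higher
inductive types.
\end{abstract}

\section{Introduction}

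\emph{Countable choice} is the principle that a sequence of inhabited
types has a sequence of elements. It fails in sheaf models and is not
provable in homotopy type theory \cite{hottbook,cmr,shulman-universes}.
A theory that does not prove the principle may still be closed under
the \emph{rule} of countable choice: whenever
$\prod_{n:\N}\trunc{A(n)}$ is proved without hypotheses, an element of
$\prod_{n:\N}A(n)$ can be defined. For example, an inductive proof
that $A(n)$ is inhabited may at each step pick a representative of a
homotopy class, or a path in a connected type. The rule says that such
a proof can always be replaced by a construction. In categorical
terms, it says that $\N$ is projective in the syntactic
$(\infty,1)$-category.

For intuitionistic higher-order logic, the rule is due to Makkai and
to Friedman and Scedrov; see \cite{lambek-scott}. A complete proof was
recently given by Forssell, Lumsdaine and Swan \cite{fls}. The known
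results for univalent theories concern one closed type at a time. They
include homotopy canonicity
\cite{shulman-inverse,kapulkin-sattler,bocquet}, the existence
property for cubical type theory \cite{huber}, and Uemura's existence
property for the initial $(\infty,1)$-category with higher inductive
types \cite{uemura}. An existence property gives a term of $A(n)$ for
each numeral $n$, but no single term for the whole sequence. In
\cite{fls} the single term is obtained by formalizing a fragment of
the logic, together with its standard interpretation, in the logic
itself. No such self-interpretation is known for homotopy type theory,
where it runs into infinitely many coherence conditions
\cite{shulman-eat}. To our knowledge the rule has been open for
homotopy type theory, even for families of sets. We prove it for all
families, and also over Cantor space and Baire space.

\begin{theorem*}[Theorem~\ref{thm-main}]
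  Let $B$ be $\N$, $2^{\N}$ or $\N^{\N}$, and let $A$ be a closed
  family of types over $B$. In homotopy type theory, with or without
  propositional resizing, if $\prod_{x:B}\trunc{A(x)}$ has a closed
  term, then so does $\prod_{x:B}A(x)$.
\end{theorem*}

Since there is no restriction on $A$, the theorem has a consequence in
every dimension. For $k=0$ it says, for instance, that a definable
sequence of homotopy classes is represented by a definable sequence of
maps.

\begin{theorem*}[Corollary~\ref{cor-truncation}]
  For $B$ and $A$ as above and $k\ge -1$, the space of closed terms of
  $\prod_{x:B}\trunc{A(x)}_k$ is the $k$-truncation of the space of
  closed terms of $\prod_{x:B}A(x)$.
\end{theorem*}

The starting point is the method of \cite{uemura}. There, higher
inductive types are initial algebras for limit theories, and
canonicity follows from two facts: one can glue along any left exact
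functor, and the global section functor is the initial left exact
functor. Thus the global section functor is itself an initial algebra,
for the syntactic category viewed as a limit theory. We form this
initial algebra inside type theory. For a finite part of the limit
theory it is a higher inductive type. It maps to the tautological
algebra, and this map replaces the standard interpretation. The finite
parts combine into a fully coherent left exact functor with values in
a reduced power of the syntactic category. Gluing along that functor
shows that some finite part provably contains a witness for every $n$.
We show that the higher inductive types in question are enumerable, so
the witnesses can be found by a search, as in Makkai's proof.

The higher inductive types of our theory are pushouts and those
definable from them, such as spheres and truncations. We do not treat
W-types or other infinitary inductive types. We also leave open the
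rule of dependent choice, which holds for higher-order logic
\cite{fls}. Our argument enlarges the finite part each time it is
applied, so it cannot be iterated internally.

Section~\ref{sec-prelim} fixes the theory and recalls known facts. In
Section~\ref{sec-realization} we realize countable simplicial sets as
types. This is used in Section~\ref{sec-algebras} to construct
enumerable initial algebras and the left exact functor.
Section~\ref{sec-gluing} constructs the glued model, and
Section~\ref{sec-choice} proves the rule.

\section{Preliminaries}
\label{sec-prelim}

The metatheory is ZFC with infinitely many inaccessible cardinals. We
model $(\infty,1)$-categories by quasi-categories. Arguments inside
type theory use neither choice, nor excluded middle, nor Whitehead's
principle.

\subsection{The type theory}

We use the following version of the theory in \cite{hottbook}. Every
type has a level $i\ge 0$. The universe $U_i$ has level $i+1$, and its
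terms correspond bijectively to types of level $i$. An explicit
operation $\Lift$ raises the level of a type, and the terms of
$\Lift A$ correspond bijectively to those of $A$. Every level is
closed under the unit type, $\Sigma$ and $\Pi$ (with their
$\eta$-rules), identity types and pushouts. Level $0$ contains the
empty type and $\N$. Eliminators have motives of any level. All
computation rules are judgmental, except the one for the path
constructor $\glue$ of a pushout. An equivalence is a map with
contractible fibers. Function extensionality and univalence assert
that the types
\[
  \textstyle\sum_{g}\prod_{x}(f\,x=g\,x)
  \qquad\text{and}\qquad
  \sum_{B:U_i}(A\simeq B)
\]
are contractible. The optional axiom of \emph{propositional resizing}
asserts that $\sum_{B:U_i}(\Lift B\simeq A)$ is contractible for every
proposition $A:U_{i+1}$. Truncations are definable and preserve levels
\cite{rijke-join}. Sequential colimits are definable, satisfy descent
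and preserve truncation levels \cite{svdr}.

\begin{convention}
  \label{conv-alpha}
  We fix the theory, with or without resizing, and add to it a
  constant $\alpha:\N\to\N$. Closed terms of the extended theory are
  terms of the original theory in the context $\alpha:\N\to\N$. Until
  Section~\ref{sec-choice} we work with the extended theory.
\end{convention}

Let $\Ctx$ be the category of contexts. It is countable and carries
the initial model of the theory. A \emph{display map} is a projection
$\Gamma.A\to\Gamma$. Let $\gamma\colon\Ctx\to C$ be the
$(\infty,1)$-localization at the homotopy equivalences. We use the
standard dictionary between $\Ctx$ and $C$
\cite{kapulkin,cisinski,apol-petrowitsch}. The category $C$ is locally
cartesian closed, and $\gamma$ preserves the terminal object and
pullbacks of display maps. The slice $C/\Gamma$ is the localization of
the category of types over $\Gamma$. In particular, a type has a term
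if and only if its display map has a section in $C$. The formers
$\Sigma$, $\Pi$, identity types and pushouts become composites,
dependent products, diagonals and pushouts. The generic family over
$U_i$ becomes a univalent morphism $u_i$.

\subsection{Acyclic types}

The rest of this section takes place inside type theory. A map is
\emph{faithful} if its fibers are sets. A type is \emph{acyclic} if
its suspension is contractible, and a map is acyclic if its fibers
are. The pushout of a span of acyclic types is acyclic, because
suspension preserves pushouts.

\begin{proposition}[{W\"arn \cite{warn}; see \cite[Theorem 7.6]{bdjr}}]
  \label{prop-warn}
  The pushout of a span of faithful maps between $1$-types is a
  $1$-type, and the two inclusions are faithful. \qed
\end{proposition}

\begin{proposition}[{\cite[Sections 2 and 7]{bdjr}}]
  \label{prop-acyclic}
  A map $f$ is acyclic if and only if it is an epimorphism, that is,
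  precomposition with $f$ is always an embedding. Acyclic maps are
  closed under composition, pullback and pushout. The classifying type
  $H$ of the Higman group is an acyclic $1$-type, and a generator
  defines a faithful map $S^1\to H$. \qed
\end{proposition}

\subsection{Coded simplicial sets}

A \emph{coded set} is a set of level $0$ equipped with a bijection to
a decidable subset of $\N$. Coded sets are closed under finite
products, decidable subsets and sums indexed by coded sets. An
inhabited decidable subset of a coded set has a least element.

A presheaf is \emph{coded} if its values are. A \emph{cofibration} is
an objectwise injection with decidable image. By \emph{cell colimits}
we mean coproducts indexed by coded sets, pushouts along a
cofibration, and colimits of sequences of cofibrations. Coded
presheaves are closed under cell colimits, and these are objectwise
colimits of types.

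The maps from a finite simplicial set to a coded one form a coded set.
Degeneracy of a simplex is decidable, so every cofibration of coded
simplicial sets has its skeletal filtration. Fillers of horns and
boundaries can be chosen by taking least codes. The usual proofs of
the following facts therefore apply to coded simplicial sets
(cf.~\cite{gss}).
\begin{enumerate}
\item[(K1)] If $X$ is a Kan complex, then $X^{\Delta^1}\to X\times X$
  is a Kan fibration.
\item[(K2)] A trivial fibration is a simplicial homotopy equivalence.
\item[(K3)] For a Kan fibration $Y\to\Delta^n$, the inclusions of the
  fibers over $0$ and over $n$ are simplicial homotopy equivalences.
\end{enumerate}
By \emph{skeletal induction} we mean the principle that a property of
coded simplicial sets, possibly over a base, holds in general if it
holds for simplices and is closed under cell colimits. It follows by
induction on the dimension.

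\section{Realization of coded simplicial sets}
\label{sec-realization}

We need types that are enumerable and remain so under the limits and
colimits used to build an initial algebra. We obtain them from
simplicial sets. To get a coherent realization functor from finitely
many levels of data, we pass through $1$-types, as in the theorem of
Kan and Thurston \cite{kan-thurston}. The simultaneous treatment of
simplices and cones and the embedding of a double in an acyclic type
are adapted from \cite{bdh,maunder}. We work inside type theory, at
level $0$.

Let $\mathbb{D}$ be the category with objects $t_n$ for $n\ge 0$ and
$c_n$ for $n\ge -1$. The morphisms $t_m\to t_n$, $t_m\to c_n$ and
$c_m\to c_n$ are the increasing injections $[m]\to[n]$, where
$[-1]=\emptyset$, and there are no others. All non-identity morphisms
go forward in the list
\[
  c_{-1},\ t_0,\ c_0,\ t_1,\ c_1,\ \dots
\]
We identify $d\in\mathbb{D}$ with its representable presheaf and write
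$\partial d$ for the subpresheaf of non-identity morphisms. A
\emph{complex} is a coded presheaf $X$ on $\mathbb{D}$ in which every
cell $d\to X$ is injective. Subcomplexes are assumed decidable.
Semisimplicial sets are the presheaves that are empty on every $c_n$.
The \emph{cone} $X^{\triangleright}$ of a semisimplicial set has value
$X_n$ at both $t_n$ and $c_n$, and value $1$ at $c_{-1}$. Thus
$c_{-1}=\emptyset^{\triangleright}$, $c_n=t_n^{\triangleright}$ and
$\partial c_n=t_n\cup_{\partial t_n}(\partial t_n)^{\triangleright}$.

Since $1$-types form a $(2,1)$-category, pseudofunctors from an
ordinary category to $1$-types are definable, and so are their
colimits among $1$-types. Let $T$ be such a pseudofunctor on an
initial segment of $\mathbb{D}$. For a complex $X$ with cells in that
segment, let $T(X)$ be the colimit among $1$-types of the $T(d)$ over
the cells $d\to X$. This extends $T$ to a pseudofunctor that takes
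cell colimits to colimits among $1$-types. To extend $T$ to the next
object $d$ is to give a $1$-type $T(d)$ and a map
$T(\partial d)\to T(d)$.

\begin{lemma}
  \label{lem-finite}
  Suppose that $T(\partial d)\to T(d)$ is faithful for every $d$ in
  the segment. Then, on finite complexes, $T$ takes inclusions to
  faithful maps and takes each cell attachment
  $X=X'\cup_{\partial d}d$ to a pushout of types.
\end{lemma}

\begin{proof}
  We use induction on the number of cells of $X$. Since $\partial d$
  is a subcomplex of $X'$, the map $T(\partial d)\to T(X')$ is
  faithful. By Proposition~\ref{prop-warn}, the pushout of
  $T(X')\leftarrow T(\partial d)\to T(d)$ is a $1$-type, hence is
  $T(X)$, and $T(X')\to T(X)$ is faithful. Every proper subcomplex of
  $X$ lies in such an $X'$.
\end{proof}

\begin{proposition}
  \label{prop-T}
  There is a pseudofunctor $T$ from $\mathbb{D}$ to $1$-types such
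  that every $T(d)$ is acyclic and every $T(\partial d)\to T(d)$ is
  faithful.
\end{proposition}

\begin{proof}
  Put $T(c_{-1})=1$, and suppose that $T$ is defined up to $c_{n-1}$.
  For a finite semisimplicial complex $L$ of dimension less than $n$,
  the type $T(L^{\triangleright})$ is acyclic. This follows by
  induction on the number of cells: if $L=L'\cup_{\partial t_m}t_m$,
  then by Lemma~\ref{lem-finite} it is the pushout of the acyclic
  types
  \[
    T(L'^{\triangleright})\leftarrow
    T((\partial t_m)^{\triangleright})\to T(c_m).
  \]
  Let $Y=T(\partial t_n)$ and $Z=T((\partial t_n)^{\triangleright})$.
  Then $Z$ is acyclic and $Y\to Z$ is faithful. We put $T(t_n)=Z$.

  Now $T(\partial c_n)$ is the double $Z\sqcup_Y Z$. Consider the maps
  \[
    Z\sqcup_Y Z\longrightarrow Z\sqcup_Y(Y\times S^1)
    \longrightarrow Z\sqcup_Y(Y\times H).
  \]
  The first is the pushout of the fold map $Z+Z\to Z$ along
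  $Z+Z\to Z\sqcup_Y Z$. The second is the pushout of
  $Y\times S^1\to Y\times H$ along the inclusion of $Y\times S^1$. In
  both spans the two legs are faithful, by
  Proposition~\ref{prop-warn} applied to $Z\leftarrow Y\to Z$ and to
  $Z\leftarrow Y\to Y\times S^1$. By the same proposition, the two
  displayed maps are faithful maps of $1$-types. We take the last type
  as $T(c_n)$. Its projection to $Z$ is a pushout of the acyclic map
  $Y\times H\to Y$, so $T(c_n)$ is acyclic.
\end{proof}

\begin{construction}
  For a semisimplicial complex $X$, let $R(X)$ be the pushout of
  \[
    T(X)\longleftarrow\textstyle\sum_{n}X_n\times T(t_n)
    \longrightarrow\sum_n X_n .
  \]
\end{construction}

\begin{lemma}
  \label{lem-R}
  $R$ preserves every cell colimit in which all terms, including the
  colimit, are complexes. Each $R(t_n)$ is contractible, and
  $\sum_nX_n\to R(X)$ is surjective.
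\end{lemma}

\begin{proof}
  For the first claim it is enough that $T$ takes these colimits to
  colimits of types. This is clear for coproducts and sequential
  colimits, under which $1$-types are closed. A complex is the union
  of an increasing sequence of finite subcomplexes. So
  Lemma~\ref{lem-finite} shows that $T$ preserves the attachment of
  one cell to any complex. A cofibration $X\to X'$ is the composite of
  a sequence of maps, each attaching at most one cell, and a pushout
  of it attaches the same cells. The case of pushouts follows by
  pasting and passing to the sequential colimit.

  The map $T(t_n)\to R(t_n)$ is a pushout of an acyclic map, so it is
  an epimorphism. It is constant, because the top cell is collapsed.
  Hence the identity of $R(t_n)$ is constant. The last claim holds
  because the left leg of the span is surjective.
\end{proof}

\begin{construction}
  Let $\N^{<}$ be the semisimplicial set of strictly increasing tuples
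  of natural numbers. For a coded simplicial set $X$, forget the
  degeneracies and form $X\times\N^{<}$, as in \cite{segal}. This is a
  complex, since each of its simplices has distinct vertices. We put
  $|X|=R(X\times\N^{<})$.
\end{construction}

\begin{remark}
  \label{rem-coherence}
  The operation $|{-}|$ is a pseudofunctor into spans of $1$-types,
  followed by the pushout. For every context $\Gamma$, the
  $1$-truncated objects of $C/\Gamma$ form a $(2,1)$-category. So
  $|{-}|$ defines a functor of $(\infty,1)$-categories from the
  ordinary category of coded simplicial sets in context $\Gamma$ to
  $C/\Gamma$, compatible with substitution. We may therefore apply it,
  in any context, to a diagram of a fixed external shape, such as a
  cube. No other coherence is used below.
\end{remark}

\begin{proposition}
  \label{prop-realization}
  The following hold for coded simplicial sets.
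  \begin{enumerate}
  \item $|{-}|$ preserves cell colimits.
  \item $|X|$ is contractible if $X$ is a horn or the nerve of a
    finite poset with a greatest element.
  \item The map $X_0\to|X|$ given by the vertices is surjective.
  \item $|{-}|$ preserves binary products and inverts simplicial
    homotopy equivalences.
  \item $|{-}|$ preserves pullbacks along Kan fibrations.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) follows from Lemma~\ref{lem-R}.

  (2) Let $L*v$ be the semisimplicial complex obtained by joining a
  new last vertex to a finite complex $L$. Then $R(L*v)$ is
  contractible, by the induction on the cells of $L$ used in
  Proposition~\ref{prop-T}. Let $X$ be the nerve of $Q$, with greatest
  element $\top$. Then $X\times\N^{<}$ is the increasing union of the
  subcomplexes spanned by $Q\times\{0,\dots,m-1\}$ and the vertex
  $(\top,m)$. Each has the form $L*v$, so $|X|$ is contractible. In
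  particular $|\Delta^n|$ is contractible. The horn $\Lambda^n_k$ is
  the cone with apex $k$ on the boundary of the opposite face, so the
  same induction applies to it.

  (3) By Lemma~\ref{lem-R}, the maps $|\Delta^n|\to|X|$ are jointly
  surjective. Their domains are contractible and contain a vertex.

  (4) The map $|X\times Y|\to|X|\times|Y|$ is an equivalence for
  simplices by (2). Both sides preserve cell colimits in each
  variable, so skeletal induction applies. In particular
  $|X\times\Delta^1|\simeq|X|$, and homotopic maps have equal
  realizations.

  (5) Let $Y\to X$ be a Kan fibration, and write $Y_Z=Z\times_XY$ for
  $Z\to X$. Call a map $Z'\to Z$ over $X$ \emph{good} if
  $|Y_{Z'}|\to|Z'|\times_{|Z|}|Y_Z|$ is an equivalence. We show that
  all maps are good. Say that $Z$ is good if all its vertices
  $\Delta^0\to Z$ are. By (3), every map between good objects is good,
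  since this can be checked on the fibers over vertices.

  Let $Z$ be a simplex. Its first vertex is good by (K3) and (4). Any
  vertex $v$ is the last vertex of the face $F=[0,v]$. The maps
  $|Y_0|\to|Y_F|$, $|Y_v|\to|Y_F|$ and $|Y_0|\to|Y_Z|$ are
  equivalences, and hence so is $|Y_v|\to|Y_Z|$. Thus $Z$ is good.

  Let $Z$ be a cell colimit of good objects. Then $Y_Z$ is the
  corresponding cell colimit, and all maps in the diagram are good. By
  (1) and descent, the maps into $Z$ are good. Every vertex of $Z$
  factors through one of them, so $Z$ is good. We conclude by skeletal
  induction.
\end{proof}

\section{Enumerable initial algebras}
\label{sec-algebras}

We construct initial algebras for finite limit theories in $C$ and
combine them into a left exact functor.

\begin{definition}
  A \emph{finite sketch} is an external category $P$ whose nerve has
  finitely many nondegenerate simplices, together with some marked
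  objects and some marked commutative squares. An \emph{algebra} is a
  functor $P\to C$ taking marked objects to terminal objects and
  marked squares to pullbacks. An object of $C$ is \emph{enumerable}
  if it is a closed type of level $0$ that admits a surjection from a
  closed coded set.
\end{definition}

By a \emph{coded diagram} we mean a functor from $P$ to coded
simplicial sets, defined in type theory. An example is the discrete
diagram $h_p=P(p,-)$. By Remark~\ref{rem-coherence}, a closed coded
diagram $X$ gives a functor $|X|\colon P\to C$.

\begin{proposition}
  \label{prop-free}
  Let $P$ be a finite sketch and $X^0$ a closed coded diagram. There
  are an algebra $I$ with enumerable values and a map $|X^0|\to I$
  such that $\Map(I,A)\to\Map(|X^0|,A)$ is an equivalence for every
  algebra $A$.
\end{proposition}

\begin{proof}
  We first choose a cofibration $W'\to W$ of finite diagrams for each
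  marking. For a marked object $p$ it is $\emptyset\to h_p$. For a
  marked square with initial corner $p$, middle corners $q$ and $r$,
  and final corner $s$, let $M$ be the mapping cylinder of
  $h_s\to h_q$ and put $W'=M\sqcup_{h_s}h_r$. Let $W$ be the mapping
  cylinder of the induced map $W'\to h_p$. Call the maps
  \[
    \Lambda^n_k\times h_p\to\Delta^n\times h_p,
    \qquad
    (\partial\Delta^n\times W)\cup(\Delta^n\times W')\to\Delta^n\times W
  \]
  \emph{generators}. Here $n$ and $k$ are internal natural numbers,
  $p$ is any object, and $W'\to W$ is any of the chosen cofibrations.

  We run the small object argument inside type theory. The maps from
  domains of generators to a coded diagram $X^m$ form a coded set. Let
  $X^{m+1}$ be the pushout of the corresponding coproduct of
  generators, and let $X=\colim_mX^m$. This is a coded diagram. A map
  from a finite diagram to $X$ factors through some $X^m$, so $X$ has
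  the extension property for all generators. Put $I=|X|$. Its values
  are enumerable by Proposition~\ref{prop-realization}(3).

  We check that $I$ is an algebra. Each $X(p)$ is a Kan complex, and
  each map of simplicial mapping complexes $\Hom(W,X)\to\Hom(W',X)$ is
  a trivial fibration. For a marked object, $|X(p)|$ is then
  contractible by (K2). For a marked square we have
  \[
    X(p)\to\Hom(W,X)\to\Hom(W',X)=\Hom(M,X)\times_{X(s)}X(r).
  \]
  Both maps are simplicial homotopy equivalences, and so is
  $X(q)\to\Hom(M,X)$. By (K1), $\Hom(M,X)\to X(s)$ is a Kan fibration.
  Parts (4) and (5) of Proposition~\ref{prop-realization} show that
  $I$ takes the square to a pullback.

  Let $A$ be an algebra. For a coded diagram $Z$ in context $\Gamma$,
  let $\Nat(Z)\in C/\Gamma$ be the object of natural transformations
  $|Z|\to A$. It is the end of the exponentials $A(p)^{|Z(p)|}$, which
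  is a finite limit, and it commutes with substitution. By
  Proposition~\ref{prop-realization} and the Yoneda lemma,
  \[
    \Nat(h_p)\simeq A(p),\qquad
    \Nat(L\times Z)\simeq\Nat(Z)^{|L|}
  \]
  naturally, and $\Nat$ takes cell colimits to the corresponding
  dependent products, pullbacks and limits of towers.

  For a marked square, $\Nat(W)\to\Nat(W')$ is therefore the map
  $A(p)\to A(q)\times_{A(s)}A(r)$. For a marked object it is
  $A(p)\to 1$. Both are equivalences. Since horns and simplices have
  contractible realizations, it follows that $\Nat$ inverts the
  generators, in the context of their indices $n$ and $k$. In the
  context $m:\N$, the map $\Nat(X^{m+1})\to\Nat(X^m)$ is thus a
  pullback of a dependent product of equivalences. Hence
  $\Nat(X)\to\Nat(X^0)$ is an equivalence, and we take global
  sections.
\end{proof}

\begin{construction}
  Let $E$ be the reduced power of the quasi-category $C$
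  (cf.~\cite{rasekh}),
  \[
    E=\colim_{j}\prod_{k\ge j}C,
  \]
  and let $\iota\colon C\to E$ be the diagonal. A finite diagram in
  $E$ is a sequence of diagrams in $C$, defined for all large $k$. The
  mapping spaces of $E$ are reduced products of mapping spaces of $C$.
  Reduced products of Kan complexes preserve equivalences and homotopy
  pullbacks. So $E$ has finite limits and dependent products, computed
  termwise, and $\iota$ preserves them.
\end{construction}

\begin{construction}
  \label{cst-phi}
  Let $\Ctx^{<}$ have as objects the pairs $(\Gamma,n)$ with $n$ an
  external natural number. Its non-identity morphisms
  $(\Delta,m)\to(\Gamma,n)$ exist only for $m<n$, and they are all the
  morphisms $\Delta\to\Gamma$ of $\Ctx$. Let
  $q\colon\Ctx^{<}\to\Ctx$ be the projection. Finitely many morphisms
  of $\Ctx^{<}$ generate a subcategory with finite nerve. So
  $\Ctx^{<}$ is the union of a sequence
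  $P_0\subseteq P_1\subseteq\cdots$ of such subcategories. In $P_k$ we
  mark the objects that $\gamma q$ makes terminal and the squares that
  it makes pullbacks. Then $\gamma q|_{P_k}$ is an algebra.

  We may assume that $P_0$ contains $o=(1,0)$, $a=(\N,0)$ and
  $b=(\N,1)$, the morphism $0\colon o\to b$, and the morphisms
  $i,\suc,\alpha\colon a\to b$, where $i$ lies over the identity. Let
  $X^0_k$ be the coded diagram on $P_k$ obtained as follows. Start
  from $h_o+\N\times h_a$, with generating vertices $*$ and $x_n$, and
  attach copies of $\Delta^1\times h_b$ joining
  \[
    0(*)\text{ to }i(x_0),\qquad
    \suc(x_n)\text{ to }i(x_{n+1}),\qquad
    \alpha(x_n)\text{ to }i(x_{\alpha(n)})
  \]
  for all $n:\N$. A map from $|X^0_k|$ to a functor $F\colon P_k\to C$
  consists of a point of $F(o)$, a map $\N\to F(a)$, and homotopies of
  these three kinds. The identity of $\N$ gives such a map to
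  $\gamma q|_{P_k}$. Proposition~\ref{prop-free} factors it as
  \[
    |X^0_k|\longrightarrow I_k\xrightarrow{\ \epsilon_k\ }\gamma q|_{P_k}.
  \]
  Every simplex of the nerve of $\Ctx^{<}$ lies in $P_k$ for all large
  $k$. Hence the $I_k$ and $\epsilon_k$ define a functor
  $I\colon\Ctx^{<}\to E$ and a natural transformation
  $I\to\iota\gamma q$.
\end{construction}

\begin{proposition}
  \label{prop-phi}
  There are a functor $\Phi\colon\Ctx\to E$ and a transformation
  $\epsilon\colon\Phi\to\iota\gamma$ whose restriction along $q$ is
  equivalent to $I\to\iota\gamma q$. Moreover:
  \begin{enumerate}
  \item $\Phi$ preserves the terminal object and pullbacks of display
    maps, and it inverts homotopy equivalences;
  \item $\Phi$ takes every morphism to a pullback of $\iota(u_0)$;
  \item there is a map $\nu\colon\iota\N\to\Phi\N$ that commutes up to
    homotopy with $0$, $\suc$ and $\alpha$.
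  \end{enumerate}
\end{proposition}

\begin{proof}
  If $\gamma q$ makes an object terminal or a square a pullback, then
  so does $I$. A morphism $f$ is invertible exactly when the square
  with sides $f,f,\mathrm{id},\mathrm{id}$ is a pullback. So $I$
  inverts every morphism that $\gamma q$ inverts.

  For a context $\Gamma$, the sequence
  $n\mapsto((\Gamma,n),\mathrm{id})$ is cofinal in the comma category
  $(q\downarrow\Gamma)$. Indeed, an object of that category has at
  most one map to each term of the sequence, and has one for all large
  $n$. On this sequence $I$ takes all maps to equivalences. So the
  pointwise left Kan extension $\Phi$ of $I$ along $q$ exists, and the
  unit $I\to\Phi q$ is an equivalence. The universal property gives
  $\epsilon$.

  Every morphism and every commutative square of $\Ctx$ lifts to
  $\Ctx^{<}$, which proves (1). A map between types of level $0$ has
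  fibers of level $0$, which proves (2). The maps $|X^0_k|\to I_k$
  give (3).
\end{proof}

\section{The glued model}
\label{sec-gluing}

We glue the syntax along $\Phi$. The gluing constructions of
\cite{shulman-inverse,khs} require a strict functor, whereas $\Phi$ is
only a functor of $(\infty,1)$-categories. We therefore glue along a
strict Yoneda functor and restrict the predicates to a subuniverse
that cannot tell this functor from $\Phi$. Presheaf models are used
for related strictification problems in
\cite{nguyen-uemura,bocquet,petrowitsch}.

\subsection{Small types}

Let $J=(E\downarrow\Phi)$. Its objects are triples
$(e,\Delta,x\colon e\to\Phi\Delta)$, which we abbreviate to
$(e,\Delta)$. For $z\in E$ and $\Gamma\in\Ctx$, define presheaves of
spaces on $J$ by
\[
  (Kz)(e,\Delta)=\Map_E(e,z),\qquad
  (Y\Gamma)(e,\Delta)=\Ctx(\Delta,\Gamma).
\]
The formula $\sigma\mapsto\Phi\sigma\circ x$ defines a natural map
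$\eta\colon Y\Gamma\to K\Phi\Gamma$.

\begin{lemma}
  \label{lem-K}
  $K$ is fully faithful and preserves finite limits and dependent
  products.
\end{lemma}

\begin{proof}
  Since $\Phi 1$ is terminal, $Kz$ is represented by $(z,1)$. So $K$
  is fully faithful by Yoneda, and it clearly preserves limits. Let
  $f\colon a\to b$ and $z\to a$ be maps in $E$, and let
  $(e,\Delta)\to Kb$ be given. The pullback of $Kf$ to $(e,\Delta)$ is
  represented by $(e\times_ba,\Delta)$. Its maps to $Kz$ over $Ka$ are
  the maps $e\times_ba\to z$ over $a$. These are the maps
  $(e,\Delta)\to K(f_*z)$ over $Kb$.
\end{proof}

Present $J$ by a simplicial category over $\Ctx$, and let $\mathcal M$
be its category of simplicial presheaves with the injective model
structure. This is a $1$-topos and a right proper combinatorial model
category whose cofibrations are the monomorphisms. We use the
following result of Shulman \cite{shulman-universes}. The fibrations
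of $\mathcal M$ model the unit type, $\Sigma$, $\Pi$ and identity
types, with function extensionality. For sufficiently large
inaccessibles $\kappa_0<\kappa_1<\cdots$, there are fibrant univalent
universes $\mathcal U_i$, closed under these formers, such that every
fibration with $\kappa_i$-small fibers is a strict pullback of the
universal one, and $\mathcal U_i$ is classified by
$\mathcal U_{i+1}$.

\begin{definition}
  A fibration is \emph{$i$-small} if it is a homotopy pullback of
  $K\iota(u_i)$, and \emph{small} if it is $i$-small for some $i$. Let
  $V_i\subseteq\mathcal U_i$ consist, objectwise, of the path
  components that meet the image of the map classifying $K\iota(u_i)$.
\end{definition}

An objectwise inclusion of components is a fibration, so $V_i$ is
fibrant. The functor $K\iota$ is locally cartesian closed and thus
preserves univalence. Hence $V_i\simeq K\iota U_i$, and a map to
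$\mathcal U_i$ lands in $V_i$ exactly when it classifies an $i$-small
fibration. The following properties are also transferred from $C$ by
$K\iota$, since their generic instances are built from the $u_i$ by
finite limits and dependent products.
\begin{enumerate}
\item[(S1)] $V_i$ is univalent and closed under the unit type,
  $\Sigma$, $\Pi$ and identity types. The type $V_i$ and all $i$-small
  types are $(i+1)$-small. Resizing holds for the $V_i$ if it is an
  axiom of the theory.
\item[(S2)] The types $\emptyset_V=K\iota\emptyset$ and
  $\N_V=K\iota\N$ are $0$-small, and every span in $V_i$ has a cocone
  in $V_i$. For small families, these satisfy the induction principles
  of the empty type, the natural numbers and the pushout, with
  propositional computation rules.
\end{enumerate}

From now on we use the internal language of $\mathcal M$, over an
arbitrary base. The functor $Y\colon\Ctx\to\mathcal M$ strictly
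preserves the terminal object and pullbacks of display maps. Its
values are discrete, so all maps between them are fibrations. For
$A:YU_i$, let $\Tm A$ be the fiber of $Y(u_i)$. The operations of the
syntax act on these sets and satisfy their judgmental equations
strictly. Let $\hat A$ be the fiber of $K\Phi(u_i)$ over $\eta A$. It
is $0$-small by Proposition~\ref{prop-phi}(2), and we have a map
$\eta\colon\Tm A\to\hat A$. For a type $A$ in context $\Gamma$, the
family $\hat A$ on $Y\Gamma$ is the pullback of
$K\Phi(\Gamma.A)\to K\Phi\Gamma$.

\begin{definition}
  A map $h\colon Z\to Z'$ is \emph{dense} if the restriction map
  $\prod_{Z'}M\to\prod_ZM\circ h$ is an equivalence for every small
  family $M$ on $Z'$.
\end{definition}

Let $h$ be dense. Taking $M$ constant at $V_i$, we see that every
$i$-small family on $Z$ \emph{descends} uniquely to $Z'$. By currying,
$\sum_ZM\circ h\to\sum_{Z'}M$ is dense for every small $M$.

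\begin{lemma}
  \label{lem-dense}
  The map $\eta\colon\Tm A\to\hat A$ is dense. Hence $V_i$ is closed
  under products indexed by $\Tm A$. Given $c:\Tm(\isContr A)$, every
  point $1\to\Tm A$ is dense.
\end{lemma}

\begin{proof}
  Equivalences can be checked over representables. Over $(e,\Delta)$,
  the element $A$ is a type in context $\Delta$. Put
  $e'=e\times_{\Phi\Delta}\Phi(\Delta.A)$. Then $\eta$ is represented
  by the map $(e',\Delta.A)\to(e',\Delta)$ that is the identity on
  $e'$. Every presheaf $Kz$ inverts this map. Sections of a small
  family are lifts along some $K\iota(u_k)$, so $\eta$ is dense.

  In the generic context of a type $A$ and a term of $\isContr A$, the
  display map of $A$ is a homotopy equivalence. Since $\Phi$ inverts
  it, $\hat A$ is contractible. The last claim follows.
\end{proof}

In particular, the point $(a,\refl)$ of $\sum_{b:\Tm A}\Tm(a=b)$ is
dense. We call this \emph{syntactic path induction}. The next lemma
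turns such induction principles into strict ones.

\begin{lemma}
  \label{lem-strict}
  Let $h\colon Z\to Z'$ be a monomorphism between fibrations over a
  base, and let $M$ be a fibration over $Z'$. Then
  $\prod_{Z'}M\to\prod_ZM\circ h$ is a fibration. It has a strict
  section if $h$ is dense and $M$ is small.
\end{lemma}

\begin{proof}
  A lifting problem against a trivial cofibration $L\to L'$ transposes
  to a lifting problem for $M$ against
  $(L\times Z')\cup(L'\times Z)\to L'\times Z'$, with products taken
  over the base. This map is monic, and it is a weak equivalence by
  right properness. Trivial fibrations have sections because all
  objects are cofibrant.
\end{proof}

\subsection{Type formers and axioms}

\begin{construction}
  A \emph{glued context} is a context $\Gamma$ with an object
  $\Gamma^*$ over $Y\Gamma$. A \emph{glued type} of level $i$ is a
  type $A$ of level $i$ over $\Gamma$ with a map
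  $A^*\colon\Gamma^*\times_{Y\Gamma}Y(\Gamma.A)\to V_i$. A \emph{glued
  term} is a term $a$ of $A$ with a section of $A^*$ over $a$.
  Substitution is composition, and context extension is given by the
  total space. We suppress contexts and write
  \[
    \g A=(A,\ A^*\colon\Tm A\to V_i),\qquad
    \Tot\g A=\textstyle\sum_{a:\Tm A}A^*(a),\qquad
    \g a=(a,a^*).
  \]
  As in \cite{khs}, we put $1^*(t)=1$ and
  \begin{align*}
    (\Pi\,\g A\,\g B)^*(f)&=\textstyle\prod_{a:\Tm A}\prod_{a^*:A^*(a)}B^*(\g a)(f\,a),\\
    (\Sigma\,\g A\,\g B)^*(a,b)&=\textstyle\sum_{a^*:A^*(a)}B^*(\g a)(b),\\
    U_i^*(A)&=(\Tm A\to V_i).
  \end{align*}
  For $\Lift$ we compose $A^*$ with a fixed map $V_i\to V_{i+1}$
  classifying the universal family. These families have the required
  smallness by (S1) and Lemma~\ref{lem-dense}. Their term formers and
  equations come from the strict universal properties of $\Sigma$ and
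  $\Pi$ in $\mathcal M$.
\end{construction}

With $\Pi$-types and universes available, the premises of each
remaining rule form a context. We interpret the rule once in that
generic context and obtain all other instances by substitution. This
makes the interpretation stable under substitution.

\begin{lemma}
  \label{lem-id}
  The glued model has identity types, and
  $(\g a=\g b)^*(\refl)$ is $a^*=b^*$ when $b$ is $a$.
\end{lemma}

\begin{proof}
  Fix $\g a$. By syntactic path induction and Lemma~\ref{lem-strict},
  there are elements $\tau(b,p):A^*(b)$ for $p:\Tm(a=b)$, with
  $\tau(a,\refl)$ strictly equal to $a^*$. Put
  \[
    (\g a=\g b)^*(p)=\bigl(\tau(b,p)=b^*\bigr),\qquad\refl^*=\refl.
  \]
  The projection $\sum_{\g b}\Tot(\g a=\g b)\to\sum_b\Tm(a=b)$ has
  contractible fibers. So the reflexivity point of its domain is
  dense, and Lemma~\ref{lem-strict} gives the eliminator with its
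  judgmental computation rule.
\end{proof}

\begin{lemma}
  \label{lem-contr}
  For a syntactic proof $c$ of the relevant statement, and for any
  $a_1:\Tm A$ in the first line, we have
  \begin{align*}
    (\isContr\g A)^*(c)&\simeq\isContr A^*(a_1),\\
    (\isProp\g A)^*(c)&\simeq\textstyle\prod_{a}\isProp A^*(a),\\
    (\isEquiv\g f)^*(c)&\simeq\textstyle\prod_{a}
      \isEquiv\bigl(f^*_a\colon A^*(a)\to B^*(f\,a)\bigr).
  \end{align*}
\end{lemma}

\begin{proof}
  In the first line write $c=(a,h)$. The left side is
  $\sum_{a^*}\prod_b\prod_{b^*}(\g a=\g b)^*(h\,b)$. The types $A$ and
  $a=a$ are syntactically contractible. By Lemma~\ref{lem-dense} we
  may replace $b$ by $a$ and then $h\,a$ by $\refl$. This gives
  $\isContr A^*(a)$, and $A^*(a)\simeq A^*(a_1)$ by the same lemma.
  The second line is proved in the same way, since $A$ is contractible
  once $a$ is given.

  In the third line, each $\fib_f(b)$ is syntactically contractible.
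  By the first line and Lemma~\ref{lem-dense}, the left side is
  equivalent to the product of the types
  $\isContr\bigl((\fib_{\g f}\g b)^*(a,p)\bigr)$ over all $\g b$, $a$
  and $p:\Tm(f\,a=b)$. By syntactic path induction we replace $(b,p)$
  by $(f\,a,\refl)$. Then $(\fib_{\g f}\g b)^*(a,\refl)$ is the fiber
  of $f^*_a$ over $b^*$.
\end{proof}

\begin{lemma}
  \label{lem-axioms}
  The axioms of the theory lift to the glued model.
\end{lemma}

\begin{proof}
  Each axiom asserts that a type is contractible. By
  Lemma~\ref{lem-contr}, it is enough that the glued family is
  contractible at one syntactic element. For function extensionality
  we take $(f,\lambda x.\refl)$ and obtain
  $\sum_{g^*}\prod_{\g a}(f^*\g a=g^*\g a)$. For univalence we take
  the identity equivalence and obtain
  \[
    \textstyle\sum_{B^*\colon\Tm A\to V_i}\prod_a\bigl(A^*(a)\simeq B^*(a)\bigr).
  \]
  For resizing we take any $(B,f)$ and obtain
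  $\sum_{B^*\colon\Tm B\to V_i}\prod_b(B^*(b)\simeq A^*(f\,b))$, where
  each $A^*(f\,b)$ is a proposition. These types are contractible by
  function extensionality in $\mathcal M$ and (S1).
\end{proof}

\subsection{Inductive types}

For the empty type we put $\emptyset^*(t)=\emptyset_V$ and use (S2).
For the other two inductive types, suppose given a glued motive $\g M$
and glued methods, and let $s$ be the function defined by the
syntactic eliminator. We have to find a section of the small family
\[
  M_s(\g t)=M^*(\g t)(s\,t)
\]
that satisfies the computation rules.

\begin{lemma}
  \label{lem-nat}
  The type $\N$ and the constant $\alpha$ lift to the glued model.
  There is a dense map $\ell\colon\Tot\g N\to\N_V$ with
  $\nu(\ell\,\g t)=\eta\,t$, where $\g N$ is the lift of $\N$.
\end{lemma}

\begin{proof}
  Let $N'=\sum_{t:\Tm\N}\sum_{n:\N_V}(\nu\,n=\eta\,t)$, and let $\ell$
  be the projection to $\N_V$. It is dense, because $\eta$ is dense
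  and the fibers of $\nu$ are small. Both $\eta$ and $\nu$ commute up
  to homotopy with $0$, $\suc$ and $\alpha$. So these operations lift
  to $N'$ and commute strictly with the two projections.

  Consider the locally presentable category of objects of $\mathcal M$
  with a point and an endomorphism, and strict homomorphisms. Apply
  the small object argument to the free homomorphisms on generating
  cofibrations. It gives a homomorphism $N''\to N'$ that is a trivial
  fibration, such that every homomorphism to $N''$ that is a trivial
  fibration has a homomorphic section. The object $N''$ is
  $\kappa_0$-small. We let $\N^*$ classify $N''\to\Tm\N$, so that
  $\Tot\g N=N''$. The operation $\alpha$ lifts along $N''\to N'$, and
  $\ell$ remains dense on $N''$.

  Let $\Delta^*$ be the generic context for the eliminator. The
  methods give $z:M_s(0)$ and
  $g_{\g t}\colon M_s(\g t)\to M_s(\suc\,\g t)$. Since $\ell$ is a
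  dense homomorphism, $M_s$, $z$ and $g$ descend to $\N_V$. By (S2),
  there is a section $f$ of $M_s$ with paths $f(0)=z$ and
  $f(\suc\,\g t)=g_{\g t}(f\,\g t)$. These paths lift $z$ and $g$ to
  the contractible family
  \[
    M'(\g t)=\textstyle\sum_{m:M_s(\g t)}(f\,\g t=m).
  \]
  The dependent product of $M'$ along $\Delta^*\times N''\to N''$ is
  then a trivial fibration over $N''$ and a homomorphism. So it has a
  homomorphic section. The first component of this section is the
  required eliminator.
\end{proof}

For a glued type $\g A$, let $\bar A$ be the total type of the descent
of $A^*$ to $\hat A$. It is small, and we have a dense map
$\ell\colon\Tot\g A\to\bar A$ over $\eta$. Syntactic path induction
defines $\eta p:\eta a=\eta b$ for $p:\Tm(a=b)$. Glued path induction
(Lemma~\ref{lem-id}) defines a path $\ell\g p:\ell\g a=\ell\g b$ above
$\eta p$ for every glued path $\g p$. This gives an equivalence
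\begin{equation}
  \label{eq-paths}
  (\g a=\g b)^*(p)\simeq
  \{\text{paths }\ell\g a=\ell\g b\text{ above }\eta p\}.
\end{equation}
Indeed, we may assume that $p$ is $\refl$, and then both sides are
$a^*=b^*$.

\begin{lemma}
  \label{lem-pushout}
  Pushouts lift to the glued model.
\end{lemma}

\begin{proof}
  Let $\g B_1\xleftarrow{\g f}\g A\xrightarrow{\g g}\g B_2$ be a glued
  span of level $i$, and let $Q$ be the syntactic pushout. By density,
  the span $\Tot\g B_1\leftarrow\Tot\g A\to\Tot\g B_2$ maps to a span
  $\bar B_1\leftarrow\bar A\to\bar B_2$. Let $\bar Q$ be the pushout
  of the latter given by (S2), and let $\theta$ be the resulting
  cocone under the former. By density again, $\theta$ has the
  dependent universal property for small families.

  Applying $\eta$ to $\inl$, $\inr$ and $\glue$ gives another cocone
  under the same span, with vertex $\hat Q$. It is identified with
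  $r\circ\theta$ for a map $r\colon\bar Q\to\hat Q$. Put
  $Q^*(z)=\fib_r(\eta z)$. This family descends to $\fib_r$, whose
  total type is $\bar Q$. The identification of cocones provides
  $\inl^*$ and $\inr^*$. Factor the resulting map
  \begin{equation}
    \label{eq-inclusions}
    \Tot\g B_1+\Tot\g B_2\to\Tot\g Q
  \end{equation}
  through its fiberwise partial map classifier. This is a monomorphism
  followed by a trivial fibration with $\kappa_i$-small fibers. So,
  replacing $Q^*$ by an equivalent family, we may assume that
  \eqref{eq-inclusions} is monic. By \eqref{eq-paths}, the
  identification of cocones also provides $\glue^*$, in such a way
  that $\ell$ takes the glued cocone to $\theta$.

  We turn to the eliminator. Let $\g p:\g x=\g y$ be a glued path in
  $\g Q$, and let $v:M_s(\g x)$ and $w:M_s(\g y)$. Consider the glued
  type of dependent paths over $\g p$ from $(s\,x,v)$ to $(s\,y,w)$,
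  and let $D(\g p,v,w)$ be the value of its family at $\apd_s(p)$. A
  section $t$ of $M_s$ gives
  $\apd^*_t(\g p):D(\g p,t\,\g x,t\,\g y)$. When $\g p$ is
  reflexivity, $D$ is $v=w$ and $\apd^*_t$ is $\refl$. Let $\bar M$ be
  the descent of $M_s$ to $\bar Q$. By glued path induction,
  $D(\g p,v,w)$ is equivalent to the type of dependent paths from $v$
  to $w$ in $\bar M$ over $\ell\g p$, compatibly with $\apd$. The
  universal property of $\theta$ therefore says that restriction to
  the constructors is an equivalence
  \[
    \textstyle\prod_{\Tot\g Q}M_s\ \simeq\
    \sum_{(t_1,t_2)}\prod_{\g a}
    D\bigl(\glue\,\g a,\ t_1(\g f\g a),\ t_2(\g g\g a)\bigr),
  \]
  where $t_1$ and $t_2$ are sections of $M_s\circ\inl$ and
  $M_s\circ\inr$. Both sides are fibrations over the type of pairs
  $(t_1,t_2)$, the left one by Lemma~\ref{lem-strict}. So we have an
  equivalence on strict fibers.

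  Let $(t_1,t_2)$ be given by the point methods, let $(h,h^*)$ be the
  path method, and let $\beta_a:\Tm(\apd_s(\glue\,a)=h\,a)$ be the
  syntactic computation rule. Syntactic path induction gives
  $h'(\g a):D(\glue\,\g a,t_1(\g f\g a),t_2(\g g\g a))$ and a glued
  path above $\beta_a$ from $h'(\g a)$ to $h^*(\g a)$. The equivalence
  of strict fibers gives a section $t$ that restricts strictly to
  $t_1$ and $t_2$, with paths $\apd^*_t(\glue\,\g a)=h'(\g a)$. Thus
  $t$ satisfies the judgmental computation rules, and $\beta$ lifts.
\end{proof}

\begin{proposition}
  \label{prop-gluing}
  Let $A$ be a family over $\N$ such that $\prod_{n:\N}\trunc{A(n)}$
  has a closed term. Let $S\to\Phi\N$ be a monomorphism in $E$ that is
  a pullback of $\iota(u_0)$. If $\Phi(\N.A)\to\Phi\N$ factors through
  $S$, then so does $\nu$.
\end{proposition}

\begin{proof}
  By Lemmas~\ref{lem-id}, \ref{lem-axioms}, \ref{lem-nat}
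  and~\ref{lem-pushout}, the glued model is a model of the theory, and
  its projection to the syntax is a strict morphism. By initiality the
  projection has a section. So $A$ and the given term lift to a glued
  family $\g A$ over $\g N$ and a glued term of
  $\prod_{\g N}\trunc{\g A}$.

  Regard $KS$ as a family of $0$-small propositions on $\hat\N$. Let
  $\g S$ be the glued family over $\g N$, at the level of $A$, whose
  syntactic part is the unit type and whose family over $\g t$ is
  constant at $S(\eta\,t)$. It is a proposition in the glued model by
  Lemma~\ref{lem-contr}. An element $a:\Tm A(t)$ gives a point
  $\eta(t,a)$ of $K\Phi(\N.A)$ above $\eta\,t$, and hence a proof of
  $S(\eta\,t)$. This is a glued map $\g A\to\g S$. The recursion
  principle of truncation, interpreted in the glued model, now gives a
  glued term of $\prod_{\g N}\g S$.

  Thus $S(\nu(\ell\,\g t))$ holds for all $\g t:\Tot\g N$. Since
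  $\ell$ is dense, $S(\nu\,n)$ holds for all $n:\N_V$. We conclude
  because $K$ is fully faithful.
\end{proof}

\section{The rule of countable choice}
\label{sec-choice}

We return to the theory without the constant $\alpha$, with or without
propositional resizing.

\begin{theorem}
  \label{thm-main}
  Let $B$ be a closed type that is a retract of $\N^{\N}\times\N$,
  such as $1$, $\N$, $2^{\N}$ or $\N^{\N}$. Let $A$ be a closed family
  of types over $B$, of any level. If $\prod_{x:B}\trunc{A(x)}$ has a
  closed term, then so does $\prod_{x:B}A(x)$.
\end{theorem}

\begin{proof}
  The property passes to retracts, so let $B=\N^{\N}\times\N$. By
  Convention~\ref{conv-alpha}, we may regard $A$ as a family over $\N$
  in the extended theory.

  We use the notation of Construction~\ref{cst-phi}. Let $p$ be the
  object $(\N.A,0)$. For large $k$, let $S_k\to\N$ be the image of
  \[
    I_k(p)\xrightarrow{\ \epsilon_k\ }\textstyle\sum_{n:\N}A(n)
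    \xrightarrow{\ \mathrm{pr}\ }\N .
  \]
  Its fibers have level $0$, since $I_k(p)$ and $\N$ do. The $S_k$
  define a monomorphism $S'\to\iota\N$ in $E$ that is a pullback of
  $\iota(u_0)$. Let $S\to\Phi\N$ be its pullback along
  $\epsilon_{\N}$. By naturality of $\epsilon$, the map
  $\Phi(\N.A)\to\Phi\N$ factors through $S$. By
  Proposition~\ref{prop-gluing}, $\epsilon_{\N}\circ\nu$ factors
  through $S'$.

  The map $\epsilon_{\N}\circ\nu$ commutes with $0$ and $\suc$. So for
  all large $k$ its $k$-th term is the identity of $\N$. It follows
  that $S_k\to\N$ has a section for some $k$, which we now fix. In
  other words, the theory proves that
  $\mathrm{pr}\circ\epsilon_k\colon I_k(p)\to\N$ is surjective.

  Since $I_k(p)$ is enumerable, we obtain a closed coded set $L$, a
  closed function $w\colon L\to\sum_nA(n)$, and a closed term of
  \[
    \textstyle\prod_{n:\N}\bigl\lVert\sum_{d:L}\mathrm{pr}(w\,d)=n\bigr\rVert .
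  \]
  The equation is decidable. Inside the theory, let $d(n)$ be its
  least solution. The second component of $w(d(n))$, transported along
  the equation, is an element of $A(n)$.
\end{proof}

Some condition on $B$ is needed. The type
$\prod_{x:S^1}\trunc{\mathsf{base}=x}$ has a closed term, but the
circle is not contractible.

\begin{corollary}
  \label{cor-truncation}
  Let $B$ be as in Theorem~\ref{thm-main}, and let $C_0$ be the
  syntactic $(\infty,1)$-category of the theory. The functor taking an
  object of $C_0/B$ to its space of sections preserves surjections and
  preserves $k$-truncations for all $k\ge -1$.
\end{corollary}

\begin{proof}
  Pulling a surjection back along a section of its codomain gives a
  surjection onto $B$, which splits by Theorem~\ref{thm-main}. So the
  functor preserves surjections. It is left exact, so it preserves
  $k$-truncated objects. A map is $k$-connected exactly when it is
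  surjective and its diagonal is $(k-1)$-connected, so the functor
  also preserves $k$-connected maps. A $k$-truncation is a
  $k$-connected map to a $k$-truncated object.
\end{proof}

\end{document}
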